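\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[General superlinear preferential attachment]{Condensation and fluctuations in preferential attachment with general superlinear weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a random tree in which each new vertex attaches to an old vertex of degree $k$ with probability proportional to $w(k)$, where $w(k)/k\to\infty$. When $w(k)/k$ is nondecreasing, we give an explicit necessary and sufficient condition for one vertex to collect all but $o(n)$ of the first $n$ edges. The condition does not require $\sum 1/w(k)<\infty$, and it fails for some convex weights. Under it, we prove a.s.\ laws of large numbers for all degree counts.

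We also show that the counts have jointly Gaussian fluctuations when $w(k)/(k\log k)$ increases to infinity, and that this growth rate is sharp. Limit theorems of this type were known for the weights $w(k)=k^\gamma$.
\end{abstract}

\maketitle

\section{Model and Results}

In a preferential attachment scheme, a network grows through the arrival of new vertices, which favor old vertices of large degree. When the preference is stronger than linear, one expects a single vertex to take nearly all of the edges. This note studies when that happens, and how the rest of the degree sequence then behaves.

Fix a weight function $w:\mathbb N\to(0,\infty)$. The tree $G_1$ consists of vertices $0$ and $1$, joined by an edge. Given $G_n$, the vertex $n+1$ is joined to $x\in G_n$ with probability $w(d_x(n))/S(n)$. Here $d_x(n)$ is the degree of $x$ in $G_n$, and $S(n)=\sum_x w(d_x(n))$. Let $Z_k(n)$ be the number of vertices of degree $k$, let $\Phi_k(n)=\sum_{\ell\ge k}Z_\ell(n)$, and let $V(n)$ be the maximum degree. Counting edges gives
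\begin{equation}\label{conservation}
\sum_x d_x(n)=2n\quad\text{and}\quad\sum_x(d_x(n)-1)=n-1.
\end{equation}
We say that the scheme \emph{condenses} if $V(n)/n\to1$ a.s. In that case ties for the maximum eventually cease, so $V(n)$ is eventually attained at one fixed vertex, the \emph{hub}.

Earlier work falls into three groups.

\medskip
{\it Power weights.} For $w(k)=k^\gamma$ with $\gamma>1$, Krapivsky, Redner and Leyvraz \cite{KRL} predicted from rate equations that $Z_k(n)$ is of order $n^{k-(k-1)\gamma}$ when this exponent is positive. Oliveira and Spencer \cite{OS} identified the limit tree. Sethuraman and Venkataramani \cite{SV} proved that the scheme condenses, established the predicted orders as a.s.\ limits, and obtained a central limit theorem for each diverging count. The maximum degree in this model is also studied in \cite[Section 7.2]{BKL}.

\medskip
{\it Explosive weights.} When $\sum1/w(k)<\infty$, the associated branching process explodes. Iyer and Lodewijks \cite{IL}, Iyer \cite{Iyer} and Lodewijks \cite{Lod} give general conditions under which the limit tree then has exactly one vertex of infinite degree.

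\medskip
{\it Persistence.} Under various conditions, one vertex eventually keeps the maximum degree \cite{BB}, \cite{Gal}, \cite{Iyer}. This holds, for instance, for unbounded convex weights \cite{Gal}. For irregular weights it can fail \cite{GI}, \cite{Iyer2}.

\medskip
The results in the last two groups locate the leading vertex. To our knowledge, they leave open whether its degree is asymptotic to $n$, and how the degree counts grow. Our purpose is to answer these questions, with or without explosion, and to find how far the limit theorems of \cite{SV} extend.

Throughout, we write $g(k)=w(k)/k$ and assume that, for some $\kappa\ge1$,
\begin{equation}\label{standing}
g(k)\to\infty\quad\text{and}\quad g(j)\le\kappa g(k)\ \text{ for }j\le k.
\end{equation}
The second condition is the one used for persistence in \cite{Iyer}. It holds whenever $g$ is eventually nondecreasing.

The results are stated next and proved in Section \ref{proofs}. Section \ref{examples} contains examples and counterexamples.

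\subsection{Results}

Define
$$\pi_k(\lambda)=\prod_{j=1}^{k-1}\frac{w(j)}{w(j)+\lambda}\quad\text{and}\quad\chi(n)=\sum_{k=2}^n\pi_k(g(n)).$$

\begin{theorem}\label{criterion}
Suppose that $g$ is eventually nondecreasing and tends to infinity. Then the scheme condenses if and only if $\chi(n)\to0$. Moreover, a.s.,
\begin{equation}\label{lower}
\limsup_{n\to\infty}\frac{n-V(n)}{V(n)}\ \ge\ \frac1{12}\limsup_{n\to\infty}\chi(n).
\end{equation}
\end{theorem}

The criterion holds if $\sum1/w(k)<\infty$. It also holds if $g$ is any positive power of any iterated logarithm. On the other hand, there is a convex weight with $g\to\infty$ for which $\liminf V(n)/n=0$ a.s. See Section \ref{examples}.

The series $\sum_{k\ge2}\pi_k(\lambda)$ determines the Malthusian parameter of the associated branching process \cite{RTV}, and truncations of it occur in the proofs in \cite{Lod}. In $\chi(n)$, it is evaluated at the growth rate of a vertex of degree $n$. The criterion is analogous to Pitman's test for subexponential distributions \cite{Pit}.

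To describe the counts, let
$$y_1(n)=n,\qquad y_{k+1}(n)=w(k)\sum_{j=1}^n\frac{y_k(j)}{w(j)}.$$

\begin{theorem}\label{lln}
Suppose that the scheme condenses, and let $k\ge1$.
\begin{itemize}
\item[(a)] If $y_k(\infty)=\infty$, then $Z_k(n)/y_k(n)\to1$ a.s.
\item[(b)] If $y_k(\infty)<\infty$, then $\lim_n\Phi_k(n)<\infty$ a.s.
\end{itemize}
\end{theorem}

If $w$ is regularly varying with index $\gamma\ge1$, and $k-(k-1)\gamma>0$, Karamata's theorem gives
\begin{equation}\label{karamata}
y_k(n)\sim\frac{a_k\,n}{g(n)^{k-1}},\qquad a_k=\prod_{j=2}^k\frac{w(j-1)}{j-(j-1)\gamma}.
\end{equation}
For $w(k)=k^\gamma$, Theorem \ref{lln} reduces to the limits in \cite[Theorem 1]{SV}.

For the fluctuations, let $h(k)=w(k)/(k\log(k+1))$, and consider the condition
\begin{equation}\label{logcond}
h(k)\to\infty\quad\text{and}\quad h(j)\le\kappa h(k)\ \text{ for }j\le k.
\end{equation}
It implies \eqref{standing}. It holds for every regularly varying weight of index $\gamma>1$. It also holds for non-explosive weights such as $w(k)\sim k\log k\,\log\log\log k$.

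The centering comes from linear rate equations, in which the degree of the hub serves as time. Fix $0<\eps\le10^{-4}\kappa^{-3}$, and let
\begin{equation}\label{cutoff}
K_m=\max\{d\ge0:\ w(j)\le\min(m^\eps,w(m))\text{ for all }1\le j\le d\}.
\end{equation}
Let $e_1,e_2,\ldots$ be the unit vectors, and let $\beta_d=e_{d+1}-e_d+e_1$. Define $u(m)=(u_d(m))_{d\ge1}$ by $u(1)=e_1$ and
\begin{equation}\label{rate}
u(m+1)=u(m)+e_1+\frac{A_mu(m)}{w(m)},\qquad A_mx=\sum_{d\le K_m}w(d)x_d\,\beta_d.
\end{equation}
Finally, set
$$\nu(m)=\sum_du_d(m),\qquad v(n)=\max\{m:\nu(m)\le n\},\qquad z_k(n)=u_k(v(n)).$$
These sequences are deterministic. The errors will be expressed through the martingales
$$Q_k(n)=\Phi_k(n)-\Lambda_k(n),\qquad\Lambda_k(n)=\sum_{j<n}\frac{w(k-1)Z_{k-1}(j)}{S(j)},\qquad k\ge2.$$

\begin{theorem}\label{fluct}
Under \eqref{logcond}, the scheme condenses, and the following hold a.s. For each $k\ge2$ with $y_k(\infty)=\infty$,
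$$Z_k(n)-z_k(n)=Q_k(n)+o\big(\sqrt{y_k(n)}\big).$$
If $y_2(\infty)=\infty$, then both $Z_1(n)-z_1(n)$ and $V(n)-v(n)$ equal $-Q_2(n)+o(\sqrt{y_2(n)})$. If $y_2(\infty)<\infty$, then $n-Z_1(n)$ and $n-V(n)$ are eventually constant.
\end{theorem}

\begin{cor}\label{clt}
Assume \eqref{logcond}, and let $\ell\ge2$ satisfy $y_\ell(\infty)=\infty$. Then
$$\Big(\frac{V(n)-v(n)}{\sqrt{y_2(n)}},\ \frac{Z_1(n)-z_1(n)}{\sqrt{y_2(n)}},\ \Big(\frac{Z_k(n)-z_k(n)}{\sqrt{y_k(n)}}\Big)_{k=2}^\ell\Big)\Rightarrow(-\zeta_2,-\zeta_2,\zeta_2,\ldots,\zeta_\ell),$$
where the $\zeta_k$ are independent standard normal variables. Also, for $2\le k\le\ell$,
$$\limsup_{n\to\infty}\frac{\pm(Z_k(n)-z_k(n))}{\sqrt{2y_k(n)\log\log y_k(n)}}=1\quad\text{a.s.}$$
Suppose further that $w$ is regularly varying with index $\gamma$, and $\ell-(\ell-1)\gamma>0$. If the numerators are evaluated at $1+\lfloor nt\rfloor$, the weak limit holds for processes in $t\ge0$, with $\zeta_k$ replaced by $B_k(t^{k-(k-1)\gamma})$ for independent Brownian motions $B_k$.
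\end{cor}

For power weights, the marginal limits and the joint limit of $(V,Z_1,Z_2)$ are due to \cite{SV}. The independence, the functional limit and the iterated logarithm law appear to be new in that case as well.

The growth required in \eqref{logcond} cannot be lowered.

\begin{theorem}\label{failure}
Suppose that the scheme condenses and $w(k)=O(k\log k)$. Then, for every $\theta<1$,
$$\limsup_{n\to\infty}\ \sup_{c\in\mathbb R}P\big(|V(n)-c|\le n^\theta\big)<1.$$
If $w(k)\sim bk\log k$ for a constant $b>0$, the same holds with $V$ replaced by any $Z_k$.
\end{theorem}

Since $y_k(n)=O(n)$, no deterministic centering makes Corollary \ref{clt} true for these weights. Thus, among condensing schemes with $h$ eventually monotone, the conclusions of Theorem \ref{fluct} hold exactly when $h\to\infty$.

Some regularity of $h$ is also needed: Section \ref{ex3} gives a convex explosive weight for which Corollary \ref{clt} fails. We do not have an exact criterion for Gaussian fluctuations when $h$ oscillates, nor for condensation when $g$ is not eventually monotone.

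\section{Proofs}\label{proofs}

Section \ref{sec:clocks} collects martingale facts and estimates on a continuous time embedding. Theorems \ref{criterion} and \ref{lln} are proved in Section \ref{sec:coarse}, Theorem \ref{fluct} and Corollary \ref{clt} in Section \ref{sec:fine}, and Theorem \ref{failure} in Section \ref{sec:fail}.

We write $\Delta U(j)=U(j+1)-U(j)$. The notation $U\lesssim U'$ means that a.s.\ $U\le CU'$ for large times. The constant may be random, and may depend on fixed parameters, but not on time or on summation indices.

\subsection{Martingales and clocks}\label{sec:clocks}

Let $\F_j=\sigma(G_1,\ldots,G_j)$, and let $I_d(j)=\Delta\Phi_{d+1}(j)$ indicate attachment to a vertex of degree $d$. As in \cite{SV}, we start from
$$E[I_d(j)|\F_j]=\frac{w(d)Z_d(j)}{S(j)},\qquad E[\Delta V(j)|\F_j]=\frac{w(V(j))Z_{V(j)}(j)}{S(j)}.$$

We use three standard facts. Let $H(n)$ be a sum of $n$ adapted variables with values in $[0,C]$, and let $\Lambda(n)$ be its compensator.
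\begin{itemize}
\item[(M1)] A.s., either $H$ and $\Lambda$ are both bounded, or both diverge and $H\sim\Lambda$ \cite{DF}.
\item[(M2)] $P(|H(n)-\Lambda(n)|\ge x,\ \Lambda(n)\le y)\le2\exp(-x^2/(2C(x+y)))$ \cite{Fre}.
\item[(M3)] A martingale $M$ with bounded increments converges a.s.\ on $\{\langle M\rangle(\infty)<\infty\}$. On the complement, $\limsup\pm M/\sqrt{2\langle M\rangle\log\log\langle M\rangle}=1$ a.s.\ \cite{Fre}.
\end{itemize}
In particular, $|M|\lesssim\psi(\langle M\rangle)$, where $\psi(x)=\sqrt{(x+1)\log\log(x+16)}$.

We realize the scheme by the Athreya--Karlin embedding \cite{AK}, \cite{OS}, labeling vertices in order of birth. Let $E_{i,j}$, for $i\ge0$ and $j\ge1$, be independent mean one exponentials, and set
$$T_i(a,b)=\sum_{j=a}^{b-1}\frac{E_{i,j}}{w(j)},\qquad t(a,b)=\sum_{j=a}^{b-1}\frac1{w(j)}.$$
Vertex $i$ is born at time $\tau_i$, where $\tau_0=\tau_1=0$, and it reaches degree $d$ at time $\tau_i+T_i(1,d)$. Each increase in its degree creates a child, which takes the next unused label. The tree at time $\tau_n$ is $G_n$. Note that $\tau_i$ depends only on clocks with labels less than $i$. Writing $T$ for a generic clock, we have
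\begin{equation}\label{tbound}
Ee^{-\lambda T(1,k)}=\pi_k(\lambda),\qquad t(a,b+1)\le\frac{\kappa(1+\log(b/a))}{g(a)}\quad(a\le b).
\end{equation}
We call $V(i)$ the \emph{level} of vertex $i$, with $V(0)=1$.

\begin{proposition}\label{clocks}
The following hold a.s.
\begin{itemize}
\item[(a)] With $p=2\kappa+1$, we have $n\le V(n)^p$ for large $n$.
\item[(b)] Let $q>0$. For all large $a$, all $i\le a^q$ and all $b>a$,
$$|T_i(a,b)-t(a,b)|\le\frac{a^{-1/3}}{g(a)},\qquad\Big|\sum_{j=a}^{b-1}\frac{E_{i,j}-1}j\Big|\le a^{-1/3}.$$
\item[(c)] If vertex $i$ has sufficiently large level $k$, and if $d_i(n)\ge d$ and $V(n)=m$, then
$$T_i(1,k\wedge d)\le t(k\vee d,m+1)+2k^{-1/3}/g(k).$$
\item[(d)] The numbers $\Theta_i=\tau_i+\sum_{j\ge1}(E_{i,j}-1)/w(j)$ are finite and distinct, and
$$t(1,d_i(n))=\tau_n-\Theta_i+o(1)\quad\text{if }d_i(n)\to\infty.$$
Consequently, $d_i(n)\wedge d_j(n)=o(V(n))$ for $i\ne j$.
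\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{conservation}, $S(n)\le2\kappa ng(V(n))$. So $V$ increases with conditional probability at least $V(n)/(2\kappa n)$. Hence, for $n\ge2$,
$$E\Big[\frac1{V(n+1)-1}\Big|\F_n\Big]\le\Big(1-\frac1{2\kappa n}\Big)\frac1{V(n)-1}.$$
By supermartingale convergence, $n^{1/(2\kappa)}/(V(n)-1)$ is a.s.\ bounded.

(b) After multiplying the first by $g(a)$, both sums have the form $\sum_{j=a}^{b-1}c_j(E_{i,j}-1)$ with $0\le c_j\le\kappa/j$. Recall that $Ee^{x(E_{i,j}-1)}\le e^{x^2}$ for $|x|\le1/2$. Apply Doob's inequality to the exponential of $\pm\sqrt a$ times the sum. For large $a$, the supremum over $b$ exceeds $a^{-1/3}$ with probability at most $2\exp(2\kappa^2-a^{1/6})$. Now use the Borel--Cantelli lemma.

(c) Let $x$ be the first vertex to reach degree $k$. It does so no later than $\tau_i$, and $x\le i\le k^p$. Since $d_x(n)\le m$, part (b) gives
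$$T_i(1,d)\le\tau_n-\tau_i<T_x(k,m+1)\le t(k,m+1)+k^{-1/3}/g(k).$$
This suffices if $d\le k$. If $d>k$, subtract the inequality $T_i(k,d)\ge t(k,d)-k^{-1/3}/g(k)$.

(d) The series converges because $\sum w(j)^{-2}<\infty$. For $i<j$, the series in $\Theta_j$ has a density and is independent of $(\Theta_i,\tau_j)$, so $\Theta_i\ne\Theta_j$. The expansion follows from
$$T_i(1,d_i(n))\le\tau_n-\tau_i<T_i(1,d_i(n)+1).$$
If $d_i$ and $d_j$ were both of order $V$ along a subsequence, then \eqref{tbound} would give $t(1,d_i)-t(1,d_j)\to0$ along it. This would force $\Theta_i=\Theta_j$.
\end{proof}

The comparison of centered clocks in (d) is familiar from urns with feedback (cf.\ \cite{Oli}, \cite{Iyer}).

Let $\rho_n=\max_{j\le n}j/V(j)\ge1$. To prove condensation, it is enough to show that a.s., for every $\delta>0$,
\begin{equation}\label{bootstrap}
n\le(1+\delta\rho_n)V(n)\quad\text{for all large }n.
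\end{equation}
Indeed, the case $\delta=1/2$ shows that $\rho_n$ is bounded, and we may then let $\delta\downarrow0$.

\subsection{Leading order asymptotics}\label{sec:coarse}

The main observation behind Theorem \ref{criterion} is that the level and the degree of a vertex enter Proposition \ref{clocks}(c) almost symmetrically. As a result, early vertices of large degree can be counted in the same way as late vertices of small degree.

\medskip
\noindent{\bf Proof of Theorem \ref{criterion}.}
Since $g\to\infty$, we have $g(j)\le g(k)$ for all $j\le k$ once $k$ is large. In this proof, $C$ denotes absolute constants. Steps 1--4 prove sufficiency and assume $\chi\to0$. Step 5 proves \eqref{lower}, which implies necessity.

\smallskip
{\it Step 1.} Let $a_0$ be a large (random) power of $2$. Fix $n$, and put $m=V(n)$ and $\rho=\rho_n$. For powers of two $a\in[a_0,m]$ and $b\in[2,m]$, let $N(a,b)$ count the vertices of $G_n$ with level in $[a,2a)$ and degree at least $b$. Then
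\begin{equation}\label{young}
\sum_{i\le n:\,V(i)\ge a_0}(d_i(n)-1)\le\sum_{a,b}bN(a,b).
\end{equation}
Write $r=a\wedge b$, $s=a\vee b$ and $r'=\max(2,r/2)$. We claim that each vertex $i$ counted in $N(a,b)$ satisfies
\begin{equation}\label{key}
s\le e^3m\exp\big(-g(s)T_i(1,r')\big).
\end{equation}
Let $k$ be its level. If $b\le a$, Proposition \ref{clocks}(c) gives $T_i(1,b)\le(3+\log(m/a))/g(a)$, and the claim follows. If $b>a$, then $b>k$, and so
$$T_i(1,k)\le t(b,m+1)+2k^{-1/3}/g(k).$$
By Proposition \ref{clocks}(a),(b),
$$T_i(a/2,a)\ge\frac{\log2-(a/2)^{-1/3}}{g(a)}\ge\frac{2k^{-1/3}}{g(k)}.$$
Subtracting, we get $T_i(1,a/2)\le t(b,m+1)\le(1+\log(m/b))/g(b)$, which again gives \eqref{key}.

By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, the empirical distribution function of $N$ i.i.d.\ variables deviates from the true one by more than $N^{-1/3}$ with probability at most $2\exp(-2N^{1/3})$. Hence a.s., for all large $N$, all $d\le N$ and all $x$,
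$$\#\{1\le i\le N:T_i(1,d)\le x\}\le NP(T(1,d)\le x)+N^{2/3}.$$
The vertices counted in $N(a,b)$ have labels at most $2\rho a$. Therefore
\begin{equation}\label{count}
N(a,b)\le2\rho\big(aP_{r,s}+a^{2/3}\big),\qquad P_{r,s}:=P\big(s\le e^3me^{-g(s)T(1,r')}\big),
\end{equation}
where $m$ is held fixed in the probability.

\smallskip
{\it Step 2.} We bound the sum of $ba^{2/3}$ over the pairs with $N(a,b)>0$. The pairs with $b\le m^{1/4}$ contribute at most $Cm^{11/12}$.

If $b>m^{1/4}$, then $r\ge a^{1/4}$, while a counted vertex has label $i\le(2a)^p$. So Proposition \ref{clocks}(b) applies, and gives
$$g(s)T_i(1,r')\ge\sum_{r^{1/10}\le j<r'}\frac{E_{i,j}}j\ge\frac9{10}\log r-3.$$
By \eqref{key}, $ba^{9/10}\le sr^{9/10}\le e^6m$. These pairs therefore contribute at most
$$Cm\sum_{a\ge a_0}a^{2/3-9/10}\le Cma_0^{-1/5}.$$

\smallskip
{\it Step 3.} We show that $\sum rsP_{r,s}=o(m)$, where the sum is over powers of two with $2\le r\le s$. Fix $\eta\in(0,1)$, and let $K=\lceil\eta\sqrt m\rceil$ and $L=\sqrt m/\eta$. The terms with $s\le K$ contribute at most $C\eta^2m$.

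For $r\ge L$, use $\pi_{r'}(2g(s))\le\prod_{j<r'}j/(j+2)\le C/r^2$. Markov's inequality gives $P_{r,s}\le Cm^2/(rs)^2$, so these terms also contribute at most $C\eta^2m$.

In the remaining terms, $r<L$ and $s>K$, so $g(s)\ge g(r\vee K)$. The powers of two up to $x$ add up to at most $2x$. Hence, for fixed $r$,
$$\sum_{s>K,\ s\ge r}sP_{r,s}\le2e^3m\,\pi_{r'}(g(r\vee K)).$$
Since $\pi_d$ decreases in $d$, we have $r\pi_{r'}\le4\sum_{r'/2<d\le r'}\pi_d$. So the remaining terms contribute at most
$$Cm\Big(\chi(K)+\sum_{K<r<L}\chi(r)\Big).$$
The number of powers of two in the last sum is bounded in terms of $\eta$, so this is $o(m)$. Now let $\eta\downarrow0$.

\smallskip
{\it Step 4.} By Steps 1--3, the left side of \eqref{young} is at most $(Ca_0^{-1/5}+o(1))\rho_nV(n)$. Only finitely many vertices have level below $a_0$. By Proposition \ref{clocks}(d), their total degree is at most $(1+o(1))V(n)$. Since $a_0$ can be taken arbitrarily large, \eqref{conservation} yields \eqref{bootstrap}, and the scheme condenses.

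\smallskip
{\it Step 5.} For large $m$, let $n$ be the first step with $V(n)=m$, and let $x\le m^p$ be the vertex of degree $m$. Put $\lambda=g(m)$ and $D=\lfloor m^{1/3}\rfloor$. Let $m^{1/5}\le i<m$. Since $V(j)\le j$, the vertex $x$ does not reach degree $i$ before time $\tau_i$. By Proposition \ref{clocks}(b),
$$\tau_n-\tau_i\ge T_x(i,m)\ge(\log(m/i)-1)/\lambda.$$
Therefore $d_i(n)-1\ge X_i$, where
$$X_i=\#\{2\le d\le D:\ i\le me^{-1-\lambda T_i(1,d)}\}.$$
By \eqref{conservation}, $n-m\ge\sum_iX_i-D$. The $X_i$ are independent and bounded by $D$, and
$$E\sum_iX_i\ge\sum_{d=2}^D\Big(\frac me\pi_d(\lambda)-m^{1/5}-1\Big).$$

Now $d\pi_d(\lambda)$ is nonincreasing for $d\le m$, because $w(d)/(w(d)+\lambda)\le d/(d+1)$. Comparing harmonic sums, we get $\sum_{d=2}^D\pi_d(\lambda)\ge\chi(m)/4$ for large $m$. By Hoeffding's inequality and the Borel--Cantelli lemma, $\sum_i(X_i-EX_i)=O(m^{9/10})$ a.s. Hence $(n-m)/m\ge\chi(m)/12-o(1)$, which proves \eqref{lower}.
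\qed

\medskip
We turn to the counts. For $k\ge2$, write $\dot y_k(m)=w(k-1)y_{k-1}(m)/w(m)$ for the $m$th summand of $y_k$.

\begin{proposition}\label{scales}
\begin{itemize}
\item[(a)] We have $n/g(n)^{k-1}\lesssim y_k(n)\lesssim n$, and $\dot y_k(n)\lesssim y_k(n)/n$ for $k\ge2$. In particular, $y_k(n')\sim y_k(n)$ when $n'\sim n$.
\item[(b)] If $y_k$ is bounded, then $\sum1/w(j)<\infty$ and $y_{k+1}$ is bounded.
\item[(c)] If $y_k\to\infty$, then $y_{k+1}=o(y_k)$. Under \eqref{logcond}, moreover,
$$y_{k+1}\lesssim y_k\log\log y_k/\log y_k.$$
\end{itemize}
\end{proposition}

\begin{proof}
Call $f$ almost decreasing if $f(n)\le Cf(j)$ for all $j\le n$. If $y_k(n)/n$ is almost decreasing, then so is $\dot y_{k+1}$, by \eqref{standing}. Hence so is its running average $y_{k+1}(n)/n$, and
$$y_{k+1}(n)\gtrsim n\dot y_{k+1}(n)=w(k)y_k(n)/g(n).$$
Part (a) follows by induction. If $y_k$ is bounded, then $k\ge2$ and $g(j)\gtrsim j^{1/(k-1)}$ by (a). This gives (b).

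For (c), let $Y=y_k(n)$ and $2\le L\le Y$. Split the sum defining $y_{k+1}(n)$ at $Y/L$ and at $YL$. In the first range, the summands are bounded. In the second, they are at most a constant times $Y/(jg(\lceil Y/L\rceil))$. The third range is empty if $k=1$. If $k\geq2$, then $1/g(j)\lesssim(Y/j)^{1/(k-1)}$ in that range, by (a). Thus
$$y_{k+1}(n)\lesssim Y\big(L^{-1/k}+\log L/g(\lceil Y/L\rceil)\big).$$
For the first claim, let $n\to\infty$ and then $L\to\infty$. For the second, take $L=(\log Y)^k$ and use $g(j)\gtrsim\log j$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lln}.}
Let $f\ge0$ be such that $f/w$ is bounded. Apply (M1) to the variables $\Delta V(j)f(V(j))/w(V(j))$. Since $Z_{V(j)}(j)=1$ eventually, we find that
\begin{equation}\label{transfer}
\sum_{j<n}\frac{f(V(j))}{S(j)}\quad\text{and}\quad\sum_{m<V(n)}\frac{f(m)}{w(m)}
\end{equation}
are a.s.\ either both bounded, or both divergent and asymptotically equal.

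We have $\Phi_1\sim y_1$. Suppose that $\Phi_k\sim y_k\to\infty$. Use $Z_k\le\Phi_k$, together with \eqref{transfer} for $f=y_k$, and Proposition \ref{scales}. This gives $\Lambda_{k+1}\lesssim y_{k+1}=o(y_k)$. By (M1), $\Phi_{k+1}=o(y_k)$, and so $Z_k\sim y_k$.

Applying \eqref{transfer} and (M1) again, we see that $\Phi_{k+1}\sim\Lambda_{k+1}\sim y_{k+1}$ if $y_{k+1}\to\infty$, and the induction continues. Otherwise $\Phi_{k+1}$ is bounded, and then so are $\Phi_\ell$ and $y_\ell$ for all $\ell>k$.
\qed

\subsection{Fluctuations}\label{sec:fine}

In this section we assume \eqref{logcond}. Let $\eps\in(0,1)$, define $K_m$ by \eqref{cutoff}, and put $\Gamma_m=\max_{d\le K_m}g(d)$. For large $m$, the sequence $K_m$ is nondecreasing and tends to infinity, and
\begin{equation}\label{Gamma}
K_m\le m^\eps,\qquad\Gamma_m\le m^\eps,\qquad\Gamma_m\le2\kappa\eps\,g(m).
\end{equation}
The last bound follows from $h(d)\le\kappa h(m)$. In the same way, $\Gamma_m\le3\kappa\eps\,g(\lceil\sqrt m\rceil)$ if $\eps<1/2$.

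\begin{proposition}\label{single}
For each $\eps\in(0,1)$, a.s.\ for all large $n$, exactly one vertex of $G_n$ has degree greater than $K_{V(n)}$. Moreover, the scheme condenses.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $m=V(n)$ be large and $d=K_m+1$, so that $w(d)>m^\eps$. One of two cases occurs.
\begin{itemize}
\item[(i)] $d\ge m^{\eps/2}$. Then $t(d,m+1)\le C_\eps/h(d)$, by \eqref{logcond}.
\item[(ii)] $g(d)\ge m^{\eps/2}$. Then $t(d,m+1)\le m^{-\eps/3}$, by \eqref{tbound}.
\end{itemize}
Suppose that a vertex $i$ of large level $k\le m$ has $d_i(n)\ge d$, and let $r=k\wedge d$. By Proposition \ref{clocks}, $i\le k^p$ and
\begin{equation}\label{fast}
T_i(1,r)\le t(d,m+1)+2k^{-1/3}/g(k).
\end{equation}

In case (i), the right side of \eqref{fast} is at most $C'_\eps/h(r)$, and $r\ge k^{\eps/2}$. For fixed $\eta\in(0,1)$, Proposition \ref{clocks}(b) and summation by parts give
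$$\kappa h(r)T_i(1,r)\ge\sum_{r^\eta\le j<r}\frac{E_{i,j}}{j\log(j+1)}=\log(1/\eta)+o(1)\qquad(k\to\infty).$$
If $\eta$ is small enough, this contradicts \eqref{fast} for all large $k$.

In case (ii), the right side of \eqref{fast} is at most $k^{-\eps/4}$. Fix an integer $D$ with $(D-1)\eps/4\ge p+2$. Then $r\ge D$ for large $k$, and $P(T(1,D)\le k^{-\eps/4})\le Ck^{-p-2}$. By the Borel--Cantelli lemma, for large $k$ no $i\le k^p$ satisfies $T_i(1,D)\le k^{-\eps/4}$. This is again a contradiction.

So only a fixed finite set of vertices can have degree at least $d$. Suppose that two of them, $i$ and $j$, do so simultaneously for infinitely many $n$. Along these times, $|t(1,d_i)-t(1,d_j)|\le t(d,m+1)\to0$, contrary to Proposition \ref{clocks}(d). Since $m\ge d$, the first claim follows.

\smallskip
{\it Step 2.} For large $j$, the vertices other than the leader have total weight at most
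$$2j\Gamma_{V(j)}\le4\kappa\eps\rho_jw(V(j)).$$
Thus $P(\Delta V(j)=0|\F_j)\le4\kappa\eps\rho_jP(\Delta V(j)=1|\F_j)$. By (M1), $n-V(n)\le5\kappa\eps\rho_nV(n)$ for large $n$. As $\eps$ is arbitrary, \eqref{bootstrap} holds.
\end{proof}

\noindent{\bf Proof of Theorem \ref{fluct}.}
If $y_2$ is bounded, then $\Phi_2=n+1-Z_1$ is eventually constant, by Theorem \ref{lln}. Also $\sum1/w(j)<\infty$, so by Proposition \ref{clocks}(d) only one degree diverges. Hence $n-V(n)$ is eventually constant.

From now on, assume that $y_2\to\infty$ and $\eps\le10^{-4}\kappa^{-3}$. Let $\hat Z(n)$ be the vector of degree counts with one vertex of maximum degree removed. By Proposition \ref{single}, for all large $j$,
\begin{equation}\label{dyn}
\Delta\hat Z(j)=\Delta V(j)\,e_1+\sum_{d\le K_{V(j)}}I_d(j)\beta_d.
\end{equation}
Let $\|x\|=\sum_dd|x_d|$. If $S\ge w(m)$, then $I+A_m/S$ has nonnegative entries. For $d\le K_m$, it maps $e_d$ to a vector of norm $d+2w(d)/S$, and it fixes the other $e_d$. Hence
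\begin{equation}\label{opnorm}
\|(I+A_m/S)x\|\le(1+2\Gamma_m/S)\|x\|.
\end{equation}

\smallskip
{\it Step 1. Moment bounds.} By \eqref{rate}, \eqref{Gamma} and \eqref{opnorm}, we have $u\ge0$ and $\|u(m)\|\lesssim m$. Let $\varphi_k=\sum_{d\ge k}u_d$. Since
$$\Delta\varphi_{k+1}(m)=1_{k\le K_m}w(k)u_k(m)/w(m),$$
induction gives $u_k\le\varphi_k\lesssim y_k$.

Let $M(x)=\sum_{d\ge4}d^7x_d$ and $\lambda_n=g(\lceil\sqrt n\rceil)$. Note that $\log n\lesssim\lambda_n$, and $\Gamma_m\lesssim\lambda_n$ for $m\le n$. We claim that
\begin{equation}\label{moment}
M(\hat Z(n))+\max_{m\le n}M(u(m))\lesssim n^{3/5}+n/\lambda_n^3.
\end{equation}
For $x\ge0$, we have $M(A_mx)\le Cx_3+2^7\Gamma_mM(x)$. Also, $2^7\Gamma_{V(j)}/S(j)\le1/(10j)$ for large $j$. So \eqref{dyn} gives
$$\Delta M(\hat Z(j))\le\frac{M(\hat Z(j))}{10j}+\frac{CZ_3(j)}{S(j)}+\Delta L(j),$$
where $L$ is the martingale obtained by compensating $\sum_j\sum_{d\le K_{V(j)}}I_d(j)M(\beta_d)$. Its increments are $O(j^{7\eps})$, so $|L(n)|\lesssim n^{3/5}$ by Azuma's inequality. Iterating the recursion for $M(\hat Z)-L$, we obtain
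$$M(\hat Z(n))\lesssim n^{3/5}+\sum_{j\le n}(n/j)^{1/10}Z_3(j)/S(j).$$

The terms with $j\le2\lceil\sqrt n\rceil$ contribute $O(n^{11/20})$. For the other terms, $S(j)\gtrsim j\lambda_n$. Splitting the defining sums at $\sqrt n$ gives, for $j\le n$,
$$y_2(j)\lesssim\sqrt n+j/\lambda_n,\qquad Z_3(j)\lesssim y_3(j)\lesssim\sqrt n+j/\lambda_n^2.$$
This proves the bound for $\hat Z$. The bound for $u$ follows in the same way, with $w(j)$ in place of $S(j)$ and no martingale.

Since $y_2(n)\lesssim n/\log n$, it follows from \eqref{Gamma} and \eqref{moment} that
\begin{equation}\label{W}
W(n):=\sum_{2\le d\le K_{V(n)}}w(d)\big(Z_d(n)+u_d(V(n))\big)\lesssim\frac n{\log n}.
\end{equation}
Likewise, $\sum_{d\le K_m}w(d)u_d(m)\lesssim m$. Therefore
\begin{equation}\label{slopes}
\Delta\nu(m)=1+O(1/\log m),\qquad\Delta u_1(m)=1+O(1/\log m).
\end{equation}

\smallskip
{\it Step 2. A linear recursion for the error.} Let $X(n)=\hat Z(n)-u(V(n))$, and set
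$$J_d(j)=1_{d\le K_{V(j)}}I_d(j)-\Delta V(j)\,\Delta\varphi_{d+1}(V(j)),\qquad N_d(n)=\sum_{j<n}\big(J_d(j)-E[J_d(j)|\F_j]\big).$$
For large $j$, \eqref{rate} and \eqref{dyn} give $\Delta X(j)=\sum_dJ_d(j)\beta_d$, and
\begin{equation}\label{drift}
E[J_d(j)|\F_j]=1_{d\le K_{V(j)}}w(d)X_d(j)/S(j).
\end{equation}
Put $\mathbf N=\sum_dN_d\beta_d$ and $Y=X-\mathbf N$. Then, for large $j$,
\begin{equation}\label{Y}
Y(j+1)=\Big(I+\frac{A_{V(j)}}{S(j)}\Big)Y(j)+\frac{A_{V(j)}\mathbf N(j)}{S(j)}.
\end{equation}

\smallskip
{\it Step 3. The forcing term.} We show that
\begin{equation}\label{forcing}
\|A_{V(n)}\mathbf N(n)\|\lesssim\sqrt n.
\end{equation}
Write $m=V(n)$. For large $n$, we have $N_d(n)=0$ when $d>K_m$. Each $N_d$ is a difference of two compensated sums of uniformly bounded nonnegative variables. Before compensation, these sums are at most $\Phi_{d+1}(n)$ and $\varphi_{d+1}(m)$. Apply (M2), with a union bound over $d\le n$ and over dyadic values of the compensators. Uniformly in $d$, this gives
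$$|N_d(n)|\lesssim\sqrt{(\Phi_{d+1}(n)+\varphi_{d+1}(m))\log n}+\log n.$$
For $d\le3$, the right side is $O(\sqrt n)$, since $y_2(n)\lesssim n/\log n$.

The first coordinate of $\mathbf N$ is $\sum_{d\ge2}N_d$, and the $d$th is $N_{d-1}-N_d$ for $d\ge2$. By the Cauchy--Schwarz inequality, therefore,
\begin{align*}
\|A_m\mathbf N(n)\|&\lesssim\sqrt n+\Gamma_m\sum_{4\le d\le K_m}d^2|N_d(n)|\\
&\lesssim\sqrt n+\Gamma_m\sqrt{\big(M(\hat Z(n))+M(u(m))\big)\log n}+\Gamma_mK_m^3\log n.
\end{align*}
The last term absorbs the contribution of the hub to $\Phi_{d+1}$. Now \eqref{forcing} follows from \eqref{Gamma} and \eqref{moment}.

\smallskip
{\it Step 4. Stability.} We have $y_2(m)\le C\sqrt m+\kappa w(1)m/\lambda_m$. By the bounds on $\Gamma_m$, it follows that $\Gamma_my_2(m)\le4\kappa^2\eps w(1)m$ for large $m$. Recall that $\dot y_2(m)=w(1)/g(m)$, and that $V(j)\ge j':=\lfloor j/2\rfloor$ eventually. So, for large $j$,
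$$\frac{\Gamma_{V(j)}}{S(j)}\le4\kappa^3\eps\,\frac{\dot y_2(j')}{y_2(j')}.$$
Since $16\kappa^3\eps\le1/4$, we obtain
$$\prod_{j=l}^n\Big(1+\frac{2\Gamma_{V(j)}}{S(j)}\Big)\lesssim\Big(\frac{y_2(n)}{y_2(\lfloor l/2\rfloor)}\Big)^{1/4}.$$
Combine this with \eqref{opnorm}, \eqref{Y}, \eqref{forcing} and $S(j)\gtrsim w(j')$. We get
\begin{equation}\label{Ysmall}
\|Y(n)\|\lesssim y_2(n)^{1/4}\Big(1+\sum_{m\le n}\frac{\dot y_2(m)}{y_2(m)^{1/4}\sqrt m}\Big)=o\big(\sqrt{y_2(n)}\big),
\end{equation}
where the last step uses $y_2(m)=o(m)$.

\smallskip
{\it Step 5. The martingales.} Let $k\ge2$ and $y_k\to\infty$. Splitting at $m=\sqrt{y_k(n)}$ shows that
\begin{equation}\label{loggain}
\sum_{m\le n}\frac{\dot y_k(m)}{\log(m+1)}\lesssim\frac{y_k(n)}{\log y_k(n)}.
\end{equation}
The martingale $\sum_{d\ge2}N_d$ has bounded increments, and its quadratic variation is $\lesssim1+\sum_{j<n}W(j)/S(j)$. By \eqref{W}, \eqref{transfer} and \eqref{loggain}, this is $\lesssim y_2/\log y_2$. So (M3) gives
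\begin{equation}\label{higher}
\sum_{d\ge2}N_d(n)=o\big(\sqrt{y_2(n)}\big).
\end{equation}

Next, fix $k\ge1$. Up to a bounded term, $Q_{k+1}-N_k$ is the martingale obtained by compensating $\sum_j\Delta V(j)\Delta\varphi_{k+1}(V(j))$. We have $\Delta\varphi_{k+1}(m)\lesssim\dot y_{k+1}(m)\lesssim1/\log m$. By (M1), the quadratic variation of this martingale is therefore $\lesssim1+\sum_{m\le n}\dot y_{k+1}(m)/\log(m+1)$. Also, $\langle Q_{k+1}\rangle\le\Lambda_{k+1}\lesssim y_{k+1}$. By (M3) and \eqref{loggain},
\begin{equation}\label{Nk}
|N_k|+|Q_{k+1}|\lesssim\psi(y_{k+1}),\qquad N_k=Q_{k+1}+o(\sqrt{y_{k+1}})\ \text{ if }y_{k+1}\to\infty.
\end{equation}

\smallskip
{\it Step 6. The individual counts.} Let $F_k=\sum_{d\ge k}X_d$. The coordinates of each $\beta_d$ sum to $1$. So \eqref{Ysmall}, \eqref{higher} and \eqref{Nk} yield
\begin{equation}\label{F1}
F_1(n)=n-\nu(V(n))=Q_2(n)+o\big(\sqrt{y_2(n)}\big).
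\end{equation}

Suppose that $y_k\to\infty$ and $|F_k|\lesssim\psi(y_k)$, as is the case for $k=1$. For large $j$, we have $\Delta F_{k+1}(j)=J_k(j)$. By \eqref{drift}, $R=F_{k+1}-N_k$ then satisfies
$$R(j+1)=\Big(1-\frac{w(k)}{S(j)}\Big)R(j)+\frac{w(k)(F_k(j)-N_k(j))}{S(j)}.$$
Using \eqref{Nk} and \eqref{transfer}, we find
$$|R(n)|\lesssim1+\sum_{m\le n}\dot y_{k+1}(m)\frac{\psi(y_k(m))}{y_k(m)}.$$
By Proposition \ref{scales}(c), $\psi(y_k)/y_k=o(y_{k+1}^{-1/2})$. Hence $F_{k+1}=Q_{k+1}+o(\sqrt{y_{k+1}})$ if $y_{k+1}\to\infty$, and $F_{k+1}$ is bounded otherwise. In both cases, $|F_{k+1}|\lesssim\psi(y_{k+1})=o(\sqrt{y_k})$, and the induction proceeds.

Since $X_k=F_k-F_{k+1}$, we conclude that
\begin{equation}\label{Xk}
X_1=o(\sqrt{y_2}),\qquad X_k=Q_k+o(\sqrt{y_k})\quad\text{if }k\ge2\text{ and }y_k\to\infty.
\end{equation}

\smallskip
{\it Step 7. Replacing $V(n)$ by $v(n)$.} By \eqref{slopes}, $v(n)\sim n$ and $\nu(v(n))=n+O(1)$. Combining \eqref{F1} with \eqref{slopes} and $\psi(y_2(n))/\log n=o(\sqrt{y_2(n)})$, we get
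$$V(n)-v(n)=-Q_2(n)+o\big(\sqrt{y_2(n)}\big).$$
By \eqref{slopes}, the same expansion holds for $u_1(V(n))-u_1(v(n))$. For $k\ge2$, we have $|\Delta u_k(m)|\lesssim\dot y_k(m)\lesssim y_k(m)/m$. As $y_k(n)\lesssim y_2(n)\lesssim n/\log n$, it follows that
$$|u_k(V(n))-u_k(v(n))|\lesssim\psi(y_2(n))\,y_k(n)/n=o\big(\sqrt{y_k(n)}\big).$$
Together with \eqref{Xk}, this proves the theorem.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{clt}.}
Let $p_k(j)=w(k-1)Z_{k-1}(j)/S(j)$, which tends to $0$ a.s. By the proof of Theorem \ref{lln},
$$\langle Q_k\rangle(n)=\sum_{j<n}p_k(j)(1-p_k(j))\sim y_k(n).$$
For $k\ne k'$, the Cauchy--Schwarz inequality gives
$$\langle Q_k,Q_{k'}\rangle(n)=-\sum_{j<n}p_k(j)p_{k'}(j)=o\big(\sqrt{y_k(n)y_{k'}(n)}\big).$$
The increments are bounded, so the martingale central limit theorem \cite[Corollary 3.1]{HH} applies to every linear combination of the $Q_k(n)/\sqrt{y_k(n)}$. The iterated logarithm law for $Q_k$ is (M3).

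In the regularly varying case, $y_k(1+\lfloor nt\rfloor)/y_k(n)\to t^{k-(k-1)\gamma}$ by \eqref{karamata}, and the functional theorem \cite[Theorem 7.1.4]{EK} applies. Theorem \ref{fluct} transfers all of these limits to the counts.
\qed

\subsection{The case $w(k)=O(k\log k)$}\label{sec:fail}

We first record an estimate which holds whenever the scheme condenses. By \eqref{conservation},
$$S(n)-w(V(n))\le w(1)n+2\kappa g(V(n))(n-V(n))=o(w(V(n))).$$
So $P(\Delta V(n)=1|\F_n)\to1$. By (M3), the martingale part of $V(n)$ is $O(n^{2/3})$. Hence, if $\theta>2/3$, then a.s.\ for large $n$,
\begin{equation}\label{window}
V(n)-V(n')\ge(n-n')/2\quad\text{whenever }n/2\le n'\le n-n^\theta.
\end{equation}

\noindent{\bf Proof of Theorem \ref{failure}.}
We may assume that $\theta>2/3$. The idea is to resample the descendants of one of the two initial vertices.

\smallskip
{\it Step 1.} Let $\T,\T',\T''$ be independent continuous time trees, each grown from one vertex of degree $1$ born at time $0$. Any two of them, with their roots joined, form a copy of the scheme.

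Since $\sum1/w(k)=\infty$, the hub needs infinite time to reach infinite degree. So there is no explosion, and every degree diverges. By Proposition \ref{clocks}(d), the hub of a pair is the vertex with the smallest $\Theta_x$.

Let $\Theta=\inf_{x\in\T}\Theta_x$, which is therefore finite, and define $\Theta'$ and $\Theta''$ likewise. The variable $\Theta$ is the sum of the first waiting time of the root and an independent variable. So it has a density and is unbounded above.

Given $\T$, there is thus positive probability that $\Theta'>\Theta$, in which case the hub of $(\T,\T')$ lies in $\T$. It follows that a.s.\ the infimum $\Theta$ is attained at a vertex whose degree is asymptotic to the size $|\T(s)|$, as the time $s$ tends to infinity. By Proposition \ref{clocks}(d) and \eqref{tbound},
\begin{equation}\label{size}
t(1,|\T(s)|)=s-\Theta+o(1),
\end{equation}
and similarly for $\T'$ and $\T''$.

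\smallskip
{\it Step 2.} For every $\delta>0$, the event $B=\{\Theta<\Theta'<\Theta''<\Theta+\delta\}$ has positive probability. On $B$, \eqref{size} and \eqref{tbound} give $|\T''|=o(|\T'|)$ and $|\T'|=o(|\T|)$.

The assumption on $w$ implies $t(a,a')\ge C^{-1}\log(\log a'/\log a)$ for $2\le a\le a'$. So on $B$, we also have $|\T'|\ge|\T|^{\exp(-C\delta)}$ eventually. Choose $\delta$ so that $\exp(-C\delta)>\theta$.

Mark the schemes $(\T,\T')$ and $(\T,\T'')$ by one and two primes respectively. When the first has $n$ edges, the second has $n-D_n$, where $D_n=|\T'|-|\T''|$. On $B$, we have $D_n=o(n)$ and $D_n\ge n^{\theta'}$ eventually, for a fixed $\theta'>\theta$. The two schemes have the same hub, so $V'(n)=V''(n-D_n)$. By \eqref{window}, on $B$ and for large $n$,
$$V''(n)-V'(n)\ge D_n/2>2n^\theta.$$
At most one of $V'(n)$ and $V''(n)$ can then be within $n^\theta$ of a given $c$. Both have the law of $V(n)$. So the $\limsup$ in the theorem is at most $1-P(B)/2$.

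\smallskip
{\it Step 3.} Let $w(k)\sim bk\log k$, and let $k\ge2$. On $B$, \eqref{size} gives $D_n=n^{\alpha+o(1)}$, where $\alpha=e^{-b(\Theta'-\Theta)}<1$. It also shows that $|\T''|$ grows as a smaller power of $n$. Apply Theorem \ref{lln} to the pair $(\T',\T'')$ and use \eqref{karamata}. This gives
$$Z_k'(n)-Z_k''(n-D_n)\sim y_k(D_n)\sim a_kD_n(b\alpha\log n)^{1-k}.$$

On the other hand, the drift of $Z_k''$ at step $j$ is
$$\frac{w(k-1)Z_{k-1}''(j)-w(k)Z_k''(j)}{S''(j)}\sim a_k(b\log j)^{1-k},$$
and its martingale part is $O(n^{2/3})$ up to step $n$. Hence, on $B$,
$$Z_k'(n)-Z_k''(n)\sim a_kD_n(b\log n)^{1-k}(\alpha^{1-k}-1),$$
which eventually exceeds $2n^\theta$. We conclude as in Step 2. The same computation applies to $\Phi_2=n+1-Z_1$, and this covers $k=1$.
\qed

\section{Examples}\label{examples}

\subsection{Weights which condense}
Let $g$ be eventually nondecreasing and tend to infinity. For large $n$ and $D\le d\le n$, we have $\pi_d(g(n))\le\pi_D(g(n))D/d$. So, for each fixed $D\ge2$,
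$$\chi(n)\le o(1)+C_D\,g(n)^{1-D}\log n.$$
Thus the scheme condenses if $g(n)\ge(\log n)^\eta$ eventually, for some $\eta>0$. This includes all explosive weights in the class. Indeed, $\log n/g(n)\lesssim t(\lceil\sqrt n\rceil,n)$, which tends to $0$ when $\sum1/w(k)<\infty$.

Much slower growth also suffices. Suppose that $g(k)\ge(1+\eta_k)g(\lceil\sqrt k\rceil)$ for large $k$, where $\eta_k=(\log k)^{-1/2}$. This holds for every positive power of an iterated logarithm. Then, for large $k\le n$,
$$\pi_k(g(n))\le\pi_k(g(k))\le\frac1k\prod_{j\le\sqrt k}\frac{j+1}{j+1+\eta_k}\le\frac Ck\,e^{-\sqrt{\log k}/2}.$$
The bound is summable, so $\chi(n)\to0$ by dominated convergence.

As an illustration, take $w(k)=k(\log(k+1))^\alpha$. For every $\alpha>0$, a.s.,
$$V(n)\sim n\quad\text{and}\quad Z_k(n)\sim\frac{w(1)\cdots w(k-1)\,n}{(\log n)^{\alpha(k-1)}}\quad\text{for all }k\ge1.$$
The conclusions of Corollary \ref{clt} hold if and only if $\alpha>1$.

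\subsection{A convex superlinear weight which does not condense}
Let $w(0)=0$ and $n_0=0$, and let $w$ be linear with slope $r$ on $[n_{r-1},n_r]$, for $r\ge1$. Then $w$ is convex, $g$ is nondecreasing and tends to infinity, and $g(n_r)\le r$.

On the $r$th interval, $w(j)+r=w(j+1)$, so the product $\pi_k(r)$ telescopes. For $r\ge2$, this gives
$$\chi(n_r)\ge\sum_{n_{r-1}<k\le n_r}\pi_k(r)=\pi_{n_{r-1}}(r)\,w(n_{r-1})\sum_{n_{r-1}<k\le n_r}\frac1{w(k)}.$$
The last sum diverges as $n_r\to\infty$. We may therefore choose the $n_r$ successively so that $\chi(n_r)\ge r$ for $r\geq 2$. By \eqref{lower}, $\liminf V(n)/n=0$ a.s., although one vertex eventually keeps the maximum degree \cite{Gal}.

\subsection{A convex explosive weight with large fluctuations}\label{ex3}
Let $w(0)=0$, $w(1)=1$ and $n_0=1$. Let $w$ be linear with slope $s_r=(\log n_r)^3$ on $[n_{r-1},n_r]$. The probability
$$q_r=P\big(T(1,n_{r-1}+1)\le1/s_r\big)$$
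is at least $c\,s_r^{-n_{r-1}}$, where $c>0$ depends only on $n_1,\ldots,n_{r-1}$. So we may choose $n_r\ge3$ successively with $q_r\ge n_r^{-1/r}$ and $g(n_r)\ge s_r/2$. Then $w$ is convex and $g(k)\gtrsim(\log k)^3$. Hence $h\to\infty$, $\sum1/w(k)<\infty$, and the scheme condenses. Nevertheless, for every $\theta<1$,
\begin{equation}\label{spread}
\sup_cP\big(|V(n)-c|\le n^\theta\big)\to0\quad\text{along }n=n_r.
\end{equation}

To see this, we may assume that $\theta>2/3$ and that $m=\lfloor c-n^\theta\rfloor$ lies in $[n/2,n]$. There are only countably many positions in the genealogical tree. So it suffices to work on the event that a given position $x$ is the hub. By \eqref{window}, apart from an event of vanishing probability, $|V(n)-c|\le n^\theta$ then forces the population at the time $x$ reaches degree $m$ to lie in $[n+1-5n^\theta,n+1]$.

Let $\eta=(1-\theta)/2$, and consider the children born to $x$ while its degree is in $[n^\eta,2n^\eta]$. Condition on everything except their subtrees. With probability tending to $1$, when $x$ reaches degree $m$, their ages all lie between $((1-\eta)\log n-O(1))/s_r$ and $o(1)$.

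Each of these independent subtrees then has size $1$ with probability at least $1/2$. Since $w(j)\ge s_r(j-n_{r-1})$ for $j>n_{r-1}$, and $1-\eta>\theta$, each also has size at least $10n^\theta$ with probability at least $q_r/2$.

The Kolmogorov--Rogozin inequality \cite{Rog} states that a sum of independent variables lies in a given interval of length $L$ with probability at most $C(\sum_i(1-\omega_i))^{-1/2}$. Here $\omega_i$ is the largest probability that the $i$th variable gives to an interval of length $L$. Apply this to the subtree sizes, truncated at $n+2$, with $L=5n^\theta$. The resulting bound is $O((n^\eta q_r)^{-1/2})$, which tends to $0$. This proves \eqref{spread}.

\end{document}
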